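\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hor}{Hor}

\begin{document}
\title{Optimal reduction of nonholonomic systems\\ without integrability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
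\maketitle

\begin{abstract}
Optimal reduction of nonholonomic systems is carried out without integrability or constant rank assumptions, and the reduced spaces are described by the orbits of a linear group. A gauge transformation brings them within one dimension of the smallest invariant manifolds, and this bound is sharp. Necessary and sufficient conditions are given for a reduced space to be almost symplectic and for the reduced bracket to be conformally Poisson after a gauge transformation. A knife edge in $\R^{k+1}$ has an almost symplectic reduction exactly when $k=1,3,7$.
\end{abstract}

\noindent\textbf{AMS Classification:} 37J60, 70F25, 53D20, 53D17, 53C29

\noindent\textbf{Keywords:} nonholonomic mechanics, optimal reduction, gauge transformation, holonomy, Hamiltonization.

\tableofcontents

\section{Introduction}

The equations of a nonholonomic mechanical system are encoded by a Dirac structure on the constraint manifold $M$, namely the graph of a bracket that violates the Jacobi identity. If a Lie group $G$ acts freely and properly by symmetries, this structure descends to $M/G$ (see \cite{BaSn}, \cite{JR}). In the holonomic case the momentum map then cuts $M/G$ into the Marsden--Weinstein reduced spaces. In the presence of constraints the momentum map is no longer conserved, and something has to replace its level sets.

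Following the optimal reduction of \cite{OrRa}, Jotz and Ratiu \cite[\S4.4]{JR} use the leaves of the distribution $\mathcal D_G$ spanned by the symmetry directions and by the Hamiltonian vector fields of invariant functions. They assume that the constraints meet the group orbits in constant rank and that $\mathcal D_G$ is an integrable subbundle of $TM$. They conclude that each leaf reduces to a manifold with a nondegenerate $2$-form, possibly not closed, for which the reduced dynamics is Hamiltonian. The present paper removes both assumptions, identifies the reduced spaces, and determines exactly when such a $2$-form exists.

Later work has widened the scope of this theorem by modifying the bracket with a dynamical gauge transformation \cite{BaGN}. Invariant horizontal gauge momenta can be turned into Casimir functions in this way \cite{GNMo}. Under the dimension assumption, and if there are as many of these momenta as possible, one obtains almost symplectic reduced spaces diffeomorphic to $T^*(Q/G)$ (see \cite{BaYa}, \cite{BGTZ} and, for the most general version, \cite{BaMT}). Chaplygin systems with a conserved momentum map are treated in \cite{HoGN}. In the absence of such hypotheses, the accessible sets of the reduced bracket are known to be manifolds that carry the dynamics (see \cite{CuSn}, \cite{CDS}), and the number of integrals common to all invariant potentials is bounded by the corank of an involutive closure \cite{FGS}. These last two results do not identify the accessible sets or the integrals.

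The background is collected in \S\ref{sec:back}. In \S\ref{sec:opt} we show that every reduced space is a vector bundle over a bundle of orbits of a linear Lie group (Theorem \ref{thm:red}). In \S\ref{sec:small} we find the smallest manifolds that are invariant for all potentials. No gauge transformation can give smaller reduced spaces, and we construct one that exceeds them by at most one dimension (Theorem \ref{thm:min}). It is smooth off one leaf and continuous along it. Neither the extra dimension nor this loss of smoothness can be avoided. As a consequence we obtain all invariant integrals common to all potentials, and in particular all invariant horizontal gauge momenta.

The $2$-form is studied in \S\ref{sec:form}. It does not always exist, and Theorem \ref{thm:form} gives a necessary and sufficient condition on any given invariant manifold. Theorem \ref{thm:int} says when a gauge transformation makes $\mathcal D_G$ integrable. It shows that the hypothesis of \cite{BaYa} and \cite{BaMT} is locally necessary for a regular foliation, though not for a singular one. Theorem \ref{thm:ham} says when a gauge transformation makes the reduced bracket conformally Poisson. The examples of \S\ref{sec:ex} include systems that have almost symplectic reduced spaces and no horizontal gauge momentum at all.

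Several tools come from earlier work. The momentum equation of \cite{BKMM} is read as a parallel transport in \cite{ZBM} and \cite{BaSa}. Symmetric products govern the accessibility of mechanical control systems \cite{LeMu}, and holonomy appears in that setting in \cite{Bar}. Gauge transformations by $3$-forms are due to \cite{GNMo}. As in \cite{JR}, the action is free and proper throughout. Our necessity statements concern brackets and $2$-forms that serve for all invariant potentials at once, as those in the reduction theorems above do. Nothing is claimed about structures adapted to a single potential.

\medskip

\noindent\textbf{Conventions.} Manifolds are smooth, Hausdorff and second countable. Dirac structures need not be integrable. An immersed submanifold is \emph{initial} if every smooth map with values in it is smooth as a map into it. Functions on the base of a bundle are identified with their pull backs, and Euclidean vector bundles with their duals. If $a$ is a section of such a bundle, then $\ell_a(v):=\langle a,v\rangle$ and $a^\uparrow$ is the vertical lift of $a$. A vector field on a vector bundle is \emph{linear} if its flow consists of vector bundle maps; this flow exists as long as the flow on the base does.

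\section{Background and nonholonomic brackets}\label{sec:back}

\subsection{Orbits of families of vector fields}

The \emph{orbit} of a family $\mathcal F$ of vector fields through a point consists of the points reached from it by finite compositions of flows of members of $\mathcal F$, with times of either sign. By the theorem of Stefan and Sussmann \cite{St}, \cite{Su}, each orbit is a connected initial submanifold, and its tangent spaces are spanned by the push forwards of members of $\mathcal F$ under such compositions. We use two standard consequences.
\begin{itemize}
\item[(O1)] The flow of a vector field tangent to all orbits preserves each orbit and its tangent bundle. Such vector fields form a Lie algebra. Two families, each tangent to the orbits of the other, have the same orbits.
\item[(O2)] Suppose that a smooth map $\psi$ relates the members of $\mathcal F$ to those of $\mathcal F'$, that every member of $\mathcal F'$ arises in this way, and that integral curves lift. Then $\psi$ restricts to a surjective submersion from each orbit of $\mathcal F$ to an orbit of $\mathcal F'$.
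\end{itemize}
A smooth distribution, of possibly varying rank, is \emph{integrable} if it is the union of the tangent spaces to the orbits of its sections. Equivalently, each point lies on a submanifold whose tangent spaces are the fibers of the distribution. The next lemma is the classical construction of the holonomy bundle.

\begin{lemma}\label{lem:hol}
Let $\mathcal L$ be a family of linear vector fields on a vector bundle $E\to B$ whose projections have $B$ as their only orbit. Fix $o\in B$. Let $P$ be the set of isomorphisms $E_o\to E_b$ induced by compositions of flows of $\mathcal L$, and let $K:=P\cap\operatorname{GL}(E_o)$. Then $K$ is a Lie subgroup, $P\to B$ is a principal $K$-bundle, and the orbits of $\mathcal L$ are the bundles $P\times_K\mathcal O$, where $\mathcal O$ is a $K$-orbit in $E_o$. Every field of subspaces of $E$ preserved by these flows is a smooth subbundle.
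\end{lemma}

\begin{proof}
The family $\mathcal L$ lifts to the bundle of all isomorphisms $E_o\to E_b$, and $P$ is the orbit of the identity. By (O2), $P\to B$ is a surjective submersion. Its fiber $K$ is a subgroup and an initial submanifold of $\operatorname{GL}(E_o)$, hence a Lie group, and it acts simply transitively on the fibers of $P$. Since $P$ is initial, its local sections give smooth trivializations. The orbit through $e\in E_o$ is $\{pe\mid p\in P\}$. An invariant field of subspaces $E'$ satisfies $E'_b=p(b)E'_o$ for any local section $p$ of $P$.
\end{proof}

\subsection{The reduced bracket and its gauge transformations}

Let $Q$ be a Riemannian manifold and $\mathcal D\subset TQ$ a subbundle. Let $G$ act freely and properly on $Q$, preserving both. The metric identifies the constraint manifold $M\subset T^*Q$ with $\mathcal D$. Thus $A:=M/G$ is a Euclidean vector bundle over $B:=Q/G$, whose sections are the invariant sections of $\mathcal D$. Write $\pi:M\to A$ for the projection, $\sigma:A\to TB$ for the map induced by $Q\to B$, and
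\[
n:=\dim B,\qquad \s_b:=\ker\sigma_b,\qquad \grad f:=\sigma^*\dd f\quad\text{for } f\in C^\infty(B).
\]
The gradients span $\s_b^\perp$ at each point. The \emph{dimension assumption} says that $\sigma$ is onto, and the rank hypothesis of \cite{JR} says that $\sigma$ has constant rank. We assume neither.

Projecting the Levi-Civita derivative and the Lie bracket orthogonally to $\mathcal D$ gives operations $\nabla_ac$ and $[a,c]=\nabla_ac-\nabla_ca$ on $\Gamma(A)$. They satisfy $[a,fc]=f[a,c]+\sigma(a)[f]c$, and $\nabla$ is compatible with the metric.

\begin{definition}
A \emph{gauge} is a smooth map $\Xi$ that assigns to $v\in A_b$ a skew form $\Xi_v$ on $A_b$ with $\Xi_v(v,\cdot)=0$. Its bracket on $A$ is given by
\begin{equation}\label{eq:bracket}
\{f,f'\}^\Xi=0,\qquad \{f,\ell_a\}^\Xi=\sigma(a)[f],\qquad \{\ell_a,\ell_c\}^\Xi(v)=-\langle v,[a,c]\rangle-\Xi_v(a,c)
\end{equation}
for $f,f'\in C^\infty(B)$ and $a,c\in\Gamma(A)$. The gauge is \emph{linear} if $\Xi_v=\Lambda(\cdot,\cdot,v)$ with $\Lambda\in\Gamma(\wedge^3A^*)$. In that case we set $\langle[a,c]_\Lambda,v\rangle:=\langle[a,c],v\rangle+\Lambda(a,c,v)$.
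\end{definition}

For $\Xi=0$ this is the reduced nonholonomic bracket (see \cite{dLMM}, \cite{GNMo}). The gauges correspond to the invariant semi-basic dynamical gauge transformations of \cite{BaGN}. We write $X_h:=\{\cdot,h\}^\Xi$ and $X_a:=X_{\ell_a}$. For a potential $U\in C^\infty(B)$, the Hamiltonian $H_U(v):=\frac12|v|^2+U$ has in every gauge the same vector field
\begin{equation}\label{eq:dyn}
Z_U=Z-(\grad U)^\uparrow,\qquad Z[f](v)=\sigma(v)[f],\qquad Z[\ell_c](v)=\langle\nabla_vc,v\rangle .
\end{equation}
Conversely, \emph{every bivector field that sends $\dd H_U$ to $Z_U$ for all $U$ is of the form \eqref{eq:bracket}}. Indeed, its difference with the nonholonomic one annihilates all $\dd U$, so it is tangent to the fibers. It also annihilates $\dd H_0$, whose fiber derivative at $v$ is $v$.

Each Hamiltonian vector field is tangent to $A|_{B'}$ for every orbit $B'$ of the vector fields $\sigma(a)$. Moreover, $A|_{B'}$ is the reduced phase space of the nonholonomic system induced on the preimage of $B'$ in $Q$. We lose nothing by treating these pieces one at a time, and so \emph{from now on $B$ is a single orbit of $\sigma(\Gamma(A))$}. For a general system, all statements and all constructions of gauges apply to each piece separately. There is only one piece if $B$ is connected and either $\sigma$ is onto or $\mathcal D$ is bracket generating. We fix $o\in B$.

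By the Leibniz rule, the bracket of two elements of $\s_b$ is a well defined element of $A_b$. We can therefore define a skew form $\kappa^\Xi_v$ on $\s_b$ and a quadratic vector field $\Eu$ on $\s_b$ by
\[
\kappa^\Xi_v(\xi,\eta):=\{\ell_\xi,\ell_\eta\}^\Xi(v),\qquad \langle\Eu(\mu),\xi\rangle:=\langle[\mu,\xi],\mu\rangle .
\]
The field $\Eu$ gives the Euler--Poincar\'e--Suslov equations of the system with its shape frozen at $b$. It vanishes if $G$ is abelian. By \eqref{eq:dyn}, the vector $Z(\mu)$ is vertical for $\mu\in\s_b$, with $\s_b$-component $\Eu(\mu)$. Also $\kappa^\Xi_\mu(\xi,\mu)=\langle\Eu(\mu),\xi\rangle$ in every gauge.

A covector $\dd f+\dd\ell_a$ at $v\in A_b$ lies in the kernel of \eqref{eq:bracket} if and only if $a(b)\in\ker\kappa_v^\Xi\subset\s_b$ and $\grad f(b)$ takes a certain value in $\s_b^\perp$ determined by $a$. Counting dimensions gives
\begin{equation}\label{eq:rank}
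\rank\{\cdot,\cdot\}^\Xi(v)=2\rank\sigma_b+\rank\kappa^\Xi_v .
\end{equation}
Letting $t\to0$ in $\Xi_{tv}(v,\cdot)=0$ shows that $\Xi$, and hence $\kappa^\Xi$, vanishes on the zero section.

\subsection{The optimal momentum map}

Read on $\mathcal D\to Q$, the formulas \eqref{eq:bracket} define an invariant bracket on $M$. Let $\mathcal D_G\subset TM$ be spanned by the fundamental vector fields and by the Hamiltonian vector fields of invariant functions. It depends on the gauge. For $\Xi=0$ it is the distribution $\mathcal U+\mathcal V$ of \cite{JR}. Indeed, $\mathcal V$ is the tangent distribution to the group orbits, $\mathcal U$ is the image of $\mathcal V^\circ$ under the nonholonomic bivector field, and $\mathcal V^\circ$ is spanned by differentials of invariant functions.

The \emph{optimal momentum map} $\mathcal J:M\to M/\mathcal D_G$ sends a point to its orbit. The group $G$ permutes the orbits. The \emph{reduced space} at $\rho$ is $M_\rho:=\mathcal J^{-1}(\rho)/G_\rho$, where $G_\rho$ is the isotropy group.

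\begin{lemma}\label{lem:orb}
The map $\pi$ identifies the reduced spaces with the orbits of the Hamiltonian vector fields on $A$. The distribution $\mathcal D_G$ is integrable if and only if the distribution spanned by these vector fields is.
\end{lemma}

\begin{proof}
Integral curves on $A$ lift to integral curves of invariant vector fields on the principal bundle $M$, so (O2) applies to $\pi$. The identity component of $G$ preserves every orbit. Hence $G_\rho$ is open in $G$ and acts freely and properly on $\mathcal J^{-1}(\rho)$, and its orbits are the fibers of $\pi$ there. Finally, $\mathcal D_G$ is the preimage under $T\pi$ of the distribution in the statement.
\end{proof}

\section{Optimal reduction without integrability}

\subsection{The reduced spaces}\label{sec:opt}

For $a\in\Gamma(A)$ put $Y_a:=[a^\uparrow,Z]$. By \eqref{eq:dyn},
\[
Y_a[f]=\sigma(a)[f],\qquad Y_a[\ell_c](v)=\langle\nabla_ac,v\rangle-\langle c,\nabla_va\rangle .
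\]
Thus $Y_a$ is linear and covers $\sigma(a)$, and
\begin{equation}\label{eq:sym}
[Y_a,c^\uparrow]=(\nabla_ac+\nabla_ca)^\uparrow .
\end{equation}
The section $\nabla_ac+\nabla_ca$ is the \emph{symmetric product} of $a$ and $c$. The following lemma takes the place of the constant rank assumptions.

\begin{lemma}\label{lem:W}
Let $\mathcal F$ be a family of vector fields on $A$ such that every $Z_U$ is tangent to its orbits. Let $W(\mathcal F)_b$ be the space of all $w\in A_b$ such that $w^\uparrow$ is tangent to the orbits at every point of $A_b$. Then $W(\mathcal F)$ is a smooth subbundle. It contains all gradients, its sections are closed under the symmetric product, and it is preserved by the flow of every linear vector field tangent to the orbits.
\end{lemma}

\begin{proof}
The flow $\psi$ of such a linear vector field preserves the tangent spaces to the orbits, by (O1), and $T\psi(w^\uparrow(v))=(\psi w)^\uparrow(\psi v)$. Hence it preserves $W(\mathcal F)$. The fields $(\grad U)^\uparrow=Z-Z_U$ are tangent to the orbits, and therefore so are the linear fields $Y_{\grad U}$. The projections of the latter span $\sigma(A)$ pointwise, so they have $B$ as their only orbit. By Lemma \ref{lem:hol}, $W(\mathcal F)$ is a subbundle. Closure under the symmetric product follows from \eqref{eq:sym} and (O1).
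\end{proof}

Fix a linear gauge $\Lambda$. Then $X_a$ is linear, with $X_a[\ell_c]=\ell_{[a,c]_\Lambda}$. An \emph{ideal} is a subbundle $I'\subset\ker\sigma$ such that $[a,\xi]_\Lambda\in\Gamma(I')$ for all $a\in\Gamma(A)$ and $\xi\in\Gamma(I')$.

\begin{proposition}\label{prop:ideal}
There is a largest ideal $I_\Lambda$. Its orthogonal complement $W_\Lambda$ is $W(\mathcal F)$, where $\mathcal F$ is the family of all Hamiltonian vector fields.
\end{proposition}

\begin{proof}
Let $\xi$ be a section of $W(\mathcal F)^\perp$. It is orthogonal to all gradients, so $\sigma(\xi)=0$. By Lemma \ref{lem:W}, $X_a$ is tangent to $W(\mathcal F)$, so $\ell_{[a,\xi]_\Lambda}=X_a[\ell_\xi]$ vanishes on $W(\mathcal F)$. Hence $W(\mathcal F)^\perp$ is an ideal.

If $I'$ is any ideal and $\xi\in\Gamma(I')$, then $X_a[\ell_\xi]$ and $X_f[\ell_\xi]$ vanish on $I'^\perp$. Thus all Hamiltonian vector fields are tangent to the closed submanifold $I'^\perp$. It therefore contains the orbits through the zero section, and so it contains $W(\mathcal F)$.
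\end{proof}

For $a\in\Gamma(A)$, the formulas
\begin{equation}\label{eq:hat}
\widehat X_a[f]=\sigma(a)[f],\qquad \widehat X_a[\ell_\xi]=\ell_{[a,\xi]_\Lambda}\qquad(\xi\in\Gamma(I_\Lambda))
\end{equation}
define a linear vector field on $I_\Lambda$. It depends tensorially on $a$, because $\sigma(\xi)=0$. Let $P_\Lambda$ and $K_\Lambda\subset\operatorname{GL}((I_\Lambda)_o)$ be the bundle and the group that Lemma \ref{lem:hol} attaches to this family.

\begin{theorem}[Optimal reduction without integrability]\label{thm:red}
Let $G$ act freely and properly, and let $\Lambda$ be any linear gauge, for instance $\Lambda=0$.
\begin{enumerate}
\item[{\rm(i)}] The reduced spaces correspond bijectively to the $K_\Lambda$-orbits $\mathcal O$ in $(I_\Lambda)_o$, and
\[
M_\rho=W_\Lambda\times_B\left(P_\Lambda\times_{K_\Lambda}\mathcal O\right).
\]
If $G$ is connected, then $M/\mathcal D_G=(I_\Lambda)_o/K_\Lambda$.
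\item[{\rm(ii)}] The bracket restricts to $M_\rho$, where its graph is a Dirac structure $D_\rho$. For $h\in C^\infty(M)^G$, the flow of $X_h$ preserves $\mathcal J^{-1}(\rho)$ and commutes with $G$. It projects to the flow of the unique vector field $X$ on $M_\rho$ with $(X,\dd h_\rho)\in\Gamma(D_\rho)$, where $h_\rho$ is the function induced by $h$.
\item[{\rm(iii)}] $D_\rho$ is the graph of a nondegenerate $2$-form if and only if $\sigma$ is onto and
\[
\rank\kappa^\Lambda_v=\dim\mathcal O+\rank\s-\rank I_\Lambda\qquad\text{for all } v\in M_\rho .
\]
This holds for all $\rho$ if and only if $\mathcal D_G$ is integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The vector fields $X_a$ and $X_f$ span all Hamiltonian vector fields pointwise. The orthogonal projection $A\to I_\Lambda$ relates $X_a$ to $\widehat X_a$ and $X_f=-(\grad f)^\uparrow$ to $0$, and integral curves lift. By (O2) and Lemma \ref{lem:hol}, it maps each orbit in $A$ onto some $P_\Lambda\times_{K_\Lambda}\mathcal O$. By Proposition \ref{prop:ideal}, the orbits in $A$ are invariant under translation by $W_\Lambda$, the kernel of this projection. They are therefore the full preimages. Now apply Lemma \ref{lem:orb}.

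(ii) The image of the bivector field is tangent to $M_\rho$, so the bivector field restricts to $M_\rho$. The rest follows from Lemma \ref{lem:orb} and the invariance of $X_h$.

(iii) We need the Hamiltonian vector fields to span $TM_\rho$. They project onto $\sigma(A)$ and $M_\rho\to B$ is a submersion, so $\sigma$ must be onto. In that case $\dim M_\rho=2n+\rank\s-\rank I_\Lambda+\dim\mathcal O$, and we compare with \eqref{eq:rank}. The last assertion follows from Lemma \ref{lem:orb}.
\end{proof}

\begin{remark}
If $\Lambda=0$ and $\mathcal D_G$ is an integrable subbundle, then (ii) and (iii) give the theorem of \cite{JR}. If $\mathcal D=TQ$ and $Q$ is connected, then $I_0$ is the adjoint bundle, $K_0$ is the coadjoint group, and (i) is the classical description $T^*B\times_B(Q\times_G\mathcal O)$ of the reduced cotangent bundles. When $\mathfrak g$ is not abelian, even this case lies outside the hypotheses of \cite{JR}, since the rank \eqref{eq:rank} is not constant.
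\end{remark}

\subsection{The smallest reduced spaces}\label{sec:small}

The reduced spaces depend on the gauge, whereas the vector fields $Z_U$ do not. We call the orbits of the family $\{Z_U\mid U\in C^\infty(B)\}$ the \emph{dynamical leaves}. They are the smallest sets that are invariant for all potentials. Let $W$ be the subbundle that Lemma \ref{lem:W} attaches to this family, let $I:=W^\perp\subset\ker\sigma$, and let $\jj:A\to I$ be the orthogonal projection. Define a vertical vector field on $I$ by
\[
\Su(\mu):=\jj(\Eu(\mu)),\qquad \mu\in I .
\]

\begin{proposition}\label{prop:mom}
\begin{enumerate}
\item[{\rm(i)}] $W$ is the smallest subbundle that contains all gradients and whose sections are closed under the symmetric product.
\item[{\rm(ii)}] There is a unique linear gauge $\Lambda_*$ that vanishes on $\wedge^3W$ and on $\wedge^3I$ and for which $I$ is an ideal. We write $[\cdot,\cdot]_*$ for its bracket.
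\item[{\rm(iii)}] Define $\widehat X_w$ on $I$ by \eqref{eq:hat} with $\Lambda=\Lambda_*$. Then for all $w\in W_b$, $\mu\in I_b$ and all $U$,
\begin{equation}\label{eq:mom}
T\jj\left(Z_U(w+\mu)\right)=\widehat X_w(\mu)+\Su(\mu)^\uparrow .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem:W}, $W$ has both properties. Let $W'$ be another such subbundle, $w\in\Gamma(W')$ and $\xi\in\Gamma(W'^\perp)$. Then
\begin{equation}\label{eq:tan}
Z_U[\ell_\xi](w)=\langle\nabla_w\xi,w\rangle=-\langle\xi,\nabla_ww\rangle=0 .
\end{equation}
So all $Z_U$ are tangent to $W'$, which then contains the leaves through the zero section. Hence $W\subset W'$.

(ii) The subbundle $I$ is an ideal for $\Lambda$ exactly when
\[
\Lambda(\xi,w,w')=-\langle[\xi,w],w'\rangle,\qquad \Lambda(\xi,\eta,w)=-\langle[\xi,\eta],w\rangle
\]
for all sections $\xi,\eta$ of $I$ and $w,w'$ of $W$. Both right hand sides are tensorial, since $\sigma(I)=0$ and $I\perp W$. The second is skew in $\xi,\eta$. The first is skew in $w,w'$, because
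\[
\langle[\xi,w],w\rangle=\tfrac12\sigma(\xi)[|w|^2]+\langle\xi,\nabla_ww\rangle=0 .
\]
These formulas therefore define the mixed components of a $3$-form.

(iii) Both sides of \eqref{eq:mom} send $f$ to $\sigma(w)[f]$. Let $\xi\in\Gamma(I)$ and let $a$ be a section through $w+\mu$. Since $\sigma(\xi)=0$ and $I$ is an ideal,
\[
Z_U[\ell_\xi](a)=\langle\nabla_a\xi,a\rangle=\langle[a,\xi],a\rangle=\langle[a,\xi]_*,a\rangle=\langle[w,\xi]_*,\mu\rangle+\langle\Su(\mu),\xi\rangle .\qedhere
\]
\end{proof}

Let $\Hor$ be the distribution on $I$ spanned by the $\widehat X_w$ with $w\in\Gamma(W)$. Since $\sigma(W)=\sigma(A)$, Lemma \ref{lem:hol} applies to these vector fields. It gives a principal bundle $P$ with group $K\subset\operatorname{GL}(I_o)$. For $p\in P$ let $\Su_p:=p^{-1}\circ\Su\circ p$, a quadratic vector field on $I_o$.

\begin{definition}
An \emph{admissible bivector} is a smooth map $\kappa$ that assigns to $\mu\in I_b$ a skew form $\kappa_\mu$ on $I_b$ with $\kappa_\mu(\cdot,\mu)=\langle\Su(\mu),\cdot\rangle$. We regard its image $\im\kappa_\mu\subset I_b$ as a space of vertical tangent vectors at $\mu$.
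\end{definition}

Every gauge $\Xi$ gives an admissible bivector, by restriction of $\kappa^\Xi$ to $I$. There is a converse.

\begin{lemma}\label{lem:adm}
Let $\kappa$ be an admissible bivector on an open subset of $I$. Over the preimage of this subset, the formula
\[
\Xi_v(a,c):=\Lambda_*(a,c,v)-\langle\mu,[\jj a,\jj c]_*\rangle-\kappa_\mu(\jj a,\jj c),\qquad \mu=\jj v,
\]
defines a gauge, which is linear if $\kappa$ is. Its Hamiltonian vector fields take values in $(T\jj)^{-1}(\Hor+\im\kappa)$. They span this distribution if $I=\s$.
\end{lemma}

\begin{proof}
We have $\Xi_v(a,v)=\langle\Su(\mu),\jj a\rangle-\kappa_\mu(\jj a,\mu)=0$. For $\xi,\eta\in\Gamma(I)$ and $w\in\Gamma(W)$, formula \eqref{eq:bracket} gives
\[
\{\ell_\xi,\ell_w\}^\Xi=\ell_{[w,\xi]_*},\qquad \{\ell_\eta,\ell_\xi\}^\Xi(v)=\kappa_\mu(\eta,\xi).
\]
Thus $T\jj$ sends $X_w$ to $\widehat X_w$, sends $X_\xi$ to $\kappa(\cdot,\xi)$, and kills $X_f$. If $I=\s$, the $X_f$ span $\ker T\jj$.
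\end{proof}

\begin{theorem}[Smallest reduced spaces]\label{thm:min}
\begin{enumerate}
\item[{\rm(i)}] The dynamical leaves are the manifolds $\jj^{-1}(N)$, where $N$ is an orbit of $\{\widehat X_w\mid w\in\Gamma(W)\}\cup\{\Su\}$. These orbits are the sets $P\times_K\mathcal O$, where $\mathcal O\subset I_o$ is an equivalence class under $K$ and the flows of all $\Su_p$. In particular, $W$ is a leaf.
\item[{\rm(ii)}] In every gauge, each reduced space is a union of dynamical leaves. There is a gauge whose reduced spaces are the dynamical leaves if and only if some admissible bivector is tangent to all the orbits $N$. If $\Su=0$, in particular if $G$ is abelian, there is a linear gauge with this property.
\item[{\rm(iii)}] There is always a smooth gauge on $A\setminus W$ such that, for every dynamical leaf $L\ne W$, the reduced space $M_\rho$ containing $L$ satisfies
\[
\dim M_\rho\le\dim L+1 .
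\]
It extends continuously to $A$ by the gauge $\Lambda_*$ along $W$, and $W$ is a reduced space for $\Lambda_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $w\in\Gamma(W)$, the fields $w^\uparrow$ and $Y_w$ are tangent to the dynamical leaves. Differentiating \eqref{eq:mom} along $w^\uparrow$ shows that $Y_w$ is $\jj$-related to $\widehat X_w$. Put $\widetilde\Su(v):=\Su(\jj v)^\uparrow$. At $v=w(b)+\mu$, equation \eqref{eq:mom} says that $Z_U-Y_w-\widetilde\Su$ lies in $\ker T\jj=W^\uparrow$. It follows that $\widetilde\Su$ is tangent to the leaves, and also that $Z_U$ lies pointwise in the span of the $w^\uparrow$, the $Y_w$ and $\widetilde\Su$. By (O1), the leaves are the orbits of these three kinds of vector fields. By (O2), they are the preimages of the orbits $N$.

The flows of $\Su$ and $\Su_p$ satisfy $\exp(t\Su)\circ p=p\circ\exp(t\Su_p)$. Hence any composition of flows starting in $I_o$ can be rewritten as a composition of flows of fields $\Su_p$, followed by an element of $P$. Conversely, $\exp(t\Su_p)=p^{-1}\circ\exp(t\Su)\circ p$ is such a composition. This gives the description of $N$. The class $\mathcal O=\{0\}$ gives the leaf $W$.

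(ii) The first statement holds because every $Z_U$ is Hamiltonian. If the reduced spaces of $\Xi$ are the leaves, then $T\jj(X_\xi(\mu))=\kappa_\mu^\Xi(\cdot,\xi)|_I$ is tangent to $N$ for all $\xi\in\Gamma(I)$. So the restriction of $\kappa^\Xi$ is the required bivector. Conversely, given such a bivector, the Hamiltonian vector fields of the gauge of Lemma \ref{lem:adm} are tangent to the leaves, and (O1) applies. If $\Su=0$, take $\kappa=0$.

(iii) For $\mu\ne0$ we use a bivector of the kind introduced in \cite{Ho},
\[
\kappa_\mu(\xi,\eta):=\frac{\langle\Su(\mu),\xi\rangle\langle\mu,\eta\rangle-\langle\Su(\mu),\eta\rangle\langle\mu,\xi\rangle}{|\mu|^2}.
\]
It is admissible because $\langle\Su(\mu),\mu\rangle=0$, and its image lies in the span of $\Su(\mu)$ and $\mu$. By Lemma \ref{lem:adm} and (i), the Hamiltonian vector fields of its gauge lie in the span of the tangent spaces to the leaves and the Euler vector field $v\mapsto v^\uparrow$. Hence $M_\rho$ lies in the orbit $L'\supset L$ of the family formed by the $Z_U$ and the Euler field.

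The dilations $v\mapsto tv$ send $Z$ and each $(\grad U)^\uparrow$ to nonzero multiples of themselves, so they permute the leaves. Therefore $L'$ is the image of the smooth map $(0,\infty)\times L\to A$, $(t,v)\mapsto tv$. As $L'$ is initial, Sard's theorem gives $\dim L'\le\dim L+1$.

The extension is continuous because $\kappa_\mu=O(|\mu|)$. Finally, $I$ is an ideal for $\Lambda_*$, so the orbit of the zero section in this gauge lies in $W$. It contains the leaf $W$ by (ii).
\end{proof}

An \emph{invariant horizontal gauge momentum} is a first integral $\ell_\xi$ with $\xi\in\Gamma(A)$ and $\sigma(\xi)=0$. By \eqref{eq:dyn}, it is conserved for all potentials if it is conserved for one.

\begin{corollary}[Nonholonomic Noether theorem]\label{cor:noether}
Restriction to $I_o$ identifies the smooth functions on $A$ that are conserved for all potentials with the smooth $K$-invariant functions on $I_o$ that are annihilated by all $\Su_p$. The invariant horizontal gauge momenta correspond to the linear ones. If $\Su=0$, then all these integrals are Casimir functions of a single linear gauge.
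\end{corollary}

\begin{proof}
A function is conserved for all potentials if and only if it is constant on the leaves. By Theorem \ref{thm:min}(i), it then has the form $w+p\mu\mapsto\varphi(\mu)$ with $\varphi$ as stated. Conversely, this formula defines a smooth function, because $P$ has local sections. If $\varphi$ is linear, the function is $\ell_\xi$ with $\xi\in\Gamma(I)$. The last statement is Theorem \ref{thm:min}(ii).
\end{proof}

\begin{remark}
The introduction of \cite{GNMo} asks whether gauge momenta that are not invariant lead to nonlinear Casimir functions. If $\Su=0$, Corollary \ref{cor:noether} shows that all invariant functions of them are Casimir functions in one gauge. In general this is impossible. For the free planar rigid body, with $Q=G=\operatorname{SE}(2)$, the two linear momenta and the spin are gauge momenta. The energy is an invariant function of them, and it is not a Casimir function in any gauge, since $Z\neq0$.
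\end{remark}

\section{The reduced two-form}\label{sec:form}

\subsection{Existence on a given reduced space}

An \emph{invariant submanifold} is a connected initial submanifold $L\subset A$ that is a union of dynamical leaves. Every reduced space of every gauge is one. By Theorem \ref{thm:min}(i), $L\to B$ is a surjective submersion and $L$ is invariant under translation by $\s^\perp\subset W$. If $\sigma$ is onto, it follows that $L$ is transverse to the subbundle $\s$. Then $N:=L\cap\s$ is a manifold that submerges onto $B$, and $(p,\mu)\mapsto\sigma^*p+\mu$ is a diffeomorphism
\[
T^*B\times_BN\longrightarrow L .
\]
Since $Z$ is tangent to $L$, the field $\Eu$ is tangent to the fibers $N_b$.

\begin{theorem}[Existence of the reduced $2$-form]\label{thm:form}
Let $L$ be an invariant submanifold. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] There is a nondegenerate $2$-form $\omega$ on $L$ with $\ii_{Z_U}\omega=\dd (H_U|_L)$ for all $U\in C^\infty(B)$.
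\item[{\rm(b)}] $\sigma$ is onto, and the fibers $N_b$ carry a smooth family of nondegenerate $2$-forms $\varpi$ with $\ii_{\Eu}\varpi=\dd\left(\frac12|\mu|^2\right)$ on each fiber.
\end{enumerate}
If $\Eu=0$, the condition on $\varpi$ means that $|\mu|$ is locally constant on the fibers and that the vertical bundle of $N\to B$ admits a complex structure.
\end{theorem}

\begin{proof}
Assume (a). Subtracting the equations for $U$ and for $0$ gives
\begin{equation}\label{eq:vert}
\ii_{(\sigma^*\dd U)^\uparrow}\,\omega=-\dd U .
\end{equation}
As $L\to B$ is a surjective submersion, $\sigma^*$ is injective, so $\sigma$ is onto. The vertical space of $L$ at $\mu\in N_b$ is $C\oplus T_\mu N_b$, where $C:=(\s_b^\perp)^\uparrow$. By \eqref{eq:vert}, it is the $\omega$-orthogonal of $C$. The kernel of $\omega$ on the vertical space is therefore $C$, and $\varpi:=\omega|_{N_b}$ is nondegenerate. Since $Z(\mu)-\Eu(\mu)^\uparrow\in C$, restricting $\ii_Z\omega=\dd H_0$ to $T_\mu N_b$ gives (b).

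Assume (b), and let $\{\cdot,\cdot\}_\varpi$ be the fiberwise bracket on $N$ defined by $\varpi$. We look for a bivector field on $L$ such that
\begin{equation}\label{eq:want}
\{\cdot,H_U\}=Z_U\ \text{ for all } U,\qquad \{\varphi,\varphi'\}=\{\varphi,\varphi'\}_\varpi\ \text{ for all }\varphi,\varphi'\in C^\infty(N).
\end{equation}
Take fibered coordinates $(x^i,y^\alpha)$ on $N$, and let $p_i$ be the momenta conjugate to $x^i$. Conditions \eqref{eq:want} force $\{x^i,p_j\}=\delta^i_j$ and $\{x^i,x^j\}=\{x^i,y^\alpha\}=0$, and they make the matrix $\{y^\alpha,y^\beta\}$ invertible. Any solution is thus nondegenerate, and its inverse is the form required in (a). The conditions are affine, so by a partition of unity on $N$ it is enough to solve them over one chart.

We have $H_0=\frac12g^{ij}(x)p_ip_j+\frac12|\mu|^2$, with $g^{ij}$ positive definite. Put $u^i:=g^{ij}p_j$, so that $Z[x^i]=u^i$. Start with the brackets just listed and with $\{y^\alpha,p_i\}=\{p_i,p_j\}=0$. All of \eqref{eq:want} then holds, except that the remainder $R:=Z-\{\cdot,H_0\}$ may be nonzero. It satisfies $R[x^i]=0$ and $R[H_0]=0$, and by (b) also $R[y^\alpha]=0$ at $u=0$. Write $R[y^\alpha]=\Gamma^\alpha_iu^i$ with smooth $\Gamma^\alpha_i$, and redefine $\{y^\alpha,p_i\}:=\Gamma^\alpha_i$.

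The new remainder has the form $r_i\,\partial/\partial p_i$. It still annihilates $H_0$, so $r_iu^i=0$. Differentiating gives $u^j\,\partial r_j/\partial u^i=-r_i$. Hence the skew matrix
\[
\Theta_{ij}:=\int_0^1t\left(\frac{\partial r_i}{\partial u^j}-\frac{\partial r_j}{\partial u^i}\right)(x,y,tu)\,dt
\]
satisfies $\Theta_{ij}u^j=\int_0^1\frac{d}{dt}\big(t\,r_i(x,y,tu)\big)\,dt=r_i$. Redefining $\{p_i,p_j\}:=\Theta_{ij}$ removes the remainder.

The last statement holds because a real vector bundle has a nondegenerate skew form if and only if it has a complex structure.
\end{proof}

\subsection{Integrability after a gauge transformation}

If $\sigma$ is onto and $I=\s$, then $\Su=\Eu$, and $\sigma$ identifies $W$ with $TB$. For vector fields $X,Y$ on $B$ and $\xi\in\Gamma(\s)$ we can then write
\[
[X,\xi]_*=\DD_X\xi,\qquad [X,Y]_*=[X,Y]_B+T(X,Y)+F(X,Y).
\]
Here $[\cdot,\cdot]_B$ is the Lie bracket on $B$, $\DD$ is a linear connection on $\s$, and $T$ and $F$ are $2$-forms on $B$ with values in $TB$ and in $\s$. The distribution $\Hor$ is the horizontal distribution of the dual connection, and $K$ is its holonomy group.

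\begin{theorem}[Range of the integrability hypothesis]\label{thm:int}
\begin{enumerate}
\item[{\rm(i)}] $\mathcal D_G$ is integrable in some gauge if and only if $\sigma$ is onto, $I=\s$, and $\Hor+\im\kappa$ is integrable for some admissible bivector $\kappa$.
\item[{\rm(ii)}] The following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\mathcal D_G$ is an integrable subbundle of $TM$ in some gauge;
\item[{\rm(b)}] $\sigma$ is onto, $I=\s$, $\Su=0$, and $\DD$ is flat;
\item[{\rm(c)}] $\sigma$ is onto, and near each point of $B$ there are $\rank\s$ pointwise independent invariant horizontal gauge momenta.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Sufficiency follows from Lemmas \ref{lem:orb} and \ref{lem:adm}. Suppose that $\mathcal D_G$ is integrable in the gauge $\Xi$. By \eqref{eq:rank}, the reduced space through $0\in A_b$ has dimension $2\rank\sigma_b$. It contains the leaf $W$, whose dimension is $n+\rank W\ge n+\rank\sigma_b$. Hence $\sigma$ is onto and $W=\s^\perp$.

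Each reduced space is now of the form $\jj^{-1}(N)$, and $\Hor$ is tangent to $N$. Its vertical tangent space at $\mu\in N_b$ is spanned by the $X_f$ and by the $X_\xi$ with $\xi\in\Gamma(\s)$. Therefore $T_\mu N_b=\im\kappa^\Xi_\mu$. So $TN=\Hor+\im\kappa^\Xi$ along $N$, and this distribution is integrable.

(ii) Under (a), the rank \eqref{eq:rank} equals its value $2n$ on the zero section. Thus $\kappa^\Xi=0$, which gives $\Su=0$ and, by the proof of (i), the integrability of $\Hor$. This is (b). Under (b), the gauge of Lemma \ref{lem:adm} with $\kappa=0$ satisfies (a).

If $I=\s$ and $\xi\in\Gamma(\s)$, equation \eqref{eq:mom} reads
\[
Z_U[\ell_\xi](w+\mu)=\langle\DD_w\xi,\mu\rangle+\langle\Su(\mu),\xi\rangle .
\]
So local parallel frames show that (b) implies (c). Under (c), $Z$ is tangent to $\s^\perp$, the common zero set of the momenta. By \eqref{eq:tan}, $\s^\perp$ is closed under the symmetric product, so $I=\s$. The last display then gives (b).
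\end{proof}

For abelian groups and linear gauges, the possible fibers can be listed. We use the skew-torsion holonomy theorem of \cite{OlRe}: \emph{let $\lambda\neq0$ be a $3$-form on a Euclidean space $V$, and suppose that the connected group generated by the skew endomorphisms $\lambda(\xi,\cdot,\cdot)$ acts irreducibly. Then this group is $\operatorname{SO}(V)$, or $\lambda$ is the bracket of a compact simple Lie algebra and the group is its adjoint group.} We also use that $S^2$ and $S^6$ are the only almost complex spheres of positive dimension \cite{BoSe}.

\begin{corollary}\label{cor:six}
Suppose that $\Su=0$ and that $\mathcal D_G$ is integrable in a linear gauge. Then every reduced space is $T^*B\times_BN$, where the connected components of the fibers of $N\to B$ are products of coadjoint orbits of compact Lie groups and of six-spheres.
\end{corollary}

\begin{proof}
The restriction of $\kappa^\Lambda$ to $\s_b$ is linear in $\mu$, and $\kappa^\Lambda_\mu(\cdot,\mu)=0$. It is therefore a $3$-form $\lambda$ on $\s_b$. By the proof of Theorem \ref{thm:int}(i), the components of $N_b$ are the orbits of the connected group generated by the $\lambda(\xi,\cdot,\cdot)$, and $\lambda$ induces nondegenerate bivectors on them. Split $\s_b$ orthogonally into the fixed space of this group and irreducible subspaces $V_i$. By skew-symmetry, $\lambda$ has no mixed components, so the group and its orbits are products. On each $V_i$, either we have an adjoint representation, or the nonzero orbits are almost complex spheres, hence $S^2$ or $S^6$.
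\end{proof}

\subsection{Closedness after a time reparametrization}

If $\nu\{\cdot,\cdot\}^\Xi$ is a Poisson bracket for a positive function $\nu$, then the reduced forms divided by $\nu$ are symplectic, and every $\nu Z_U$ is Hamiltonian in the usual sense. We now decide when this happens.

\begin{theorem}[Hamiltonization]\label{thm:ham}
The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] On a neighborhood of the zero section of $A$ there are a gauge $\Xi$ and a smooth function $\nu>0$ such that $\nu\{\cdot,\cdot\}^\Xi$ is Poisson.
\item[{\rm(b)}] There are a linear gauge $\Lambda$ and $\phi\in C^\infty(B)$ such that $e^\phi\{\cdot,\cdot\}^\Lambda$ is Poisson on $A$.
\item[{\rm(c)}] $\sigma$ is onto, $I=\s$, and there are $\phi\in C^\infty(B)$ and a $\DD$-parallel field $\lb\cdot,\cdot\rb$ of Lie brackets on the fibers of $\s$ such that
\begin{enumerate}
\item[{\rm(1)}] the tensor $\langle T(X,Y)-X[\phi]Y+Y[\phi]X,\,X'\rangle$ is totally skew;
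\item[{\rm(2)}] $\langle\lb\mu,\xi\rb,\mu\rangle=e^\phi\langle\Su(\mu),\xi\rangle$ for all $\mu,\xi\in\s_b$;
\item[{\rm(3)}] the curvature of $\DD$ is $\lb e^{-\phi}F,\cdot\rb$, and $\dd^{\DD}(e^{-\phi}F)=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a). Pull the Poisson bivector field back by $v\mapsto tv$ and multiply it by $t>0$. The result is Poisson, and it equals $\nu(tv)$ times the bracket of the gauge $t^{-1}\Xi_{tv}$. Since $\Xi$ vanishes on the zero section, this converges as $t\to0$, with all derivatives on compact sets. The limit is $\nu|_B$ times the bracket defined by
\[
\Lambda(a,c,v):=\left.\frac{d}{dt}\right|_{t=0}\Xi_{tv}(a,c).
\]
This tensor is skew in $a,c$ and vanishes for $c=v$, so it is a $3$-form. Thus (b) holds.

The bracket $e^\phi\{\cdot,\cdot\}^\Lambda$ is Poisson if and only if $A$ is a Lie algebroid with anchor $e^\phi\sigma$ and bracket $\lb a,c\rb:=e^\phi[a,c]_\Lambda$. In that case $\mathcal D_G$ is integrable, so $\sigma$ is onto and $I=\s$ by Theorem \ref{thm:int}. Moreover, $\s$ is an ideal, being the kernel of the anchor. The proof of Proposition \ref{prop:mom}(ii) then shows that
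\[
\Lambda=\Lambda_*+\beta+\lambda,\qquad \beta\in\Gamma(\wedge^3W^*),\quad\lambda\in\Gamma(\wedge^3\s^*).
\]
It remains to see when a gauge of this form gives a Lie algebroid. Put $\widetilde X:=e^{-\phi}X$, which has anchor $X$, and regard $\beta$ and $\lambda$ as vector valued $2$-forms. The Leibniz rule gives
\begin{align*}
\lb\widetilde X,\widetilde Y\rb&=e^{-\phi}\big([X,Y]_B+T(X,Y)+\beta(X,Y)-X[\phi]Y+Y[\phi]X+F(X,Y)\big),\\
\lb\widetilde X,\xi\rb&=\DD_X\xi,\qquad\qquad \lb\xi,\eta\rb=e^\phi\big([\xi,\eta]_*+\lambda(\xi,\eta)\big).
\end{align*}
The anchor preserves brackets if and only if $T(X,Y)+\beta(X,Y)=X[\phi]Y-Y[\phi]X$. A $3$-form $\beta$ with this property exists if and only if (1) holds. A skew bracket on $\s$ has the displayed form for some $3$-form $\lambda$ if and only if (2) holds.

Once the anchor preserves brackets, the Jacobiator is a tensor. Its vanishing on $(\xi,\eta,\zeta)$ says that the fibers are Lie algebras, and on $(\widetilde X,\xi,\eta)$ that their bracket is parallel. On $(\widetilde X,\widetilde Y,\xi)$ and $(\widetilde X,\widetilde Y,\widetilde X')$ it gives the two equations in (3). These are the structure equations of a transitive Lie algebroid (see \cite{Ma}). Hence (b) and (c) are equivalent.
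\end{proof}

\begin{remark}
If $n\ge2$, the trace of (1) determines $\dd\phi$. The parallel bracket is determined by its value at $o$, so only a finite dimensional choice remains in (c). If $\s=0$, condition (1) is the $\phi$-simplicity of \cite{GNMa}, relaxed by a $3$-form.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The Chaplygin sleigh}

Consider a sleigh of mass $m$, with moment of inertia $J>0$ about its center of mass, which lies on the line of the blade at distance $s>0$ from the contact point. Let $x$ be the forward velocity times $\sqrt m$, and let $y$ be the angular velocity times $\sqrt{J+ms^2}$. These are orthonormal coordinates on the fibers of $\mathcal D$, and the free motion is
\[
\dot x=cy^2,\qquad \dot y=-cxy,\qquad c=\frac{s\sqrt m}{J+ms^2}.
\]

\emph{The case $G=\R^2$.} Here $B=S^1$, and $\s^\perp=\{x=0\}$ is not invariant. Hence $W=A$, and there is a single dynamical leaf, of dimension three. No gauge gives an almost symplectic reduced space. The $2$-form in the theorem of \cite{JR} therefore cannot be kept without some hypothesis.

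\emph{The case $G=\operatorname{SE}(2)$.} Here $B$ is a point, $A=I=\R^2$, and $\Su=c\,(y^2,-xy)$. The leaves are the trajectories. Where $\Su\neq0$, the bracket of any gauge has rank two. So the extra dimension in Theorem \ref{thm:min}(iii) is needed.

\emph{Two independent sleighs, with $G=\operatorname{SE}(2)^2$.} Now $A=I=\R^4$ and the leaves still have dimension at most one. Suppose that a gauge that is smooth on all of $A$ satisfied the bound of Theorem \ref{thm:min}(iii). Its bivector field would have rank at most two. The same would hold for its linear part $\kappa$ at the origin, which is again admissible.

A linear space of decomposable bivectors lies either in $\wedge^2V$ with $\dim V=3$, or in $e\wedge\R^4$ with $e\ne0$. The first case is excluded because the values of $\Su$ span $\R^4$. In the second case $\Su(\mu)\in\R e$ for $\mu\perp e$, so $y_j^2$ and $x_jy_j$ are linearly dependent on $e^\perp$ for $j=1,2$. This is impossible, because one of the pairs $(x_j,y_j)$ remains independent on any hyperplane. So the loss of smoothness in Theorem \ref{thm:min}(iii) is needed as well.

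\subsection{The knife edge in higher dimensions}

Consider a flat plate in $\R^{k+1}$, with position $z$ and unit normal $e$, that can only slide along its own hyperplane. Thus $Q=S^k\times\R^{k+1}$ with the product metric, the constraint is $\langle e,\dot z\rangle=0$, and $G=\R^{k+1}$ acts by translations. For $k=1$ this is the classical knife edge.

We have $B=S^k$ and $\s_e=e^\perp\cong T_eS^k$. For a vector field $X$ on $S^k$, the bracket $[X,\xi]$ is the projection of $\partial_X\xi$ to $e^\perp$, and $[\xi,\eta]=0$. Hence $\s$ is an ideal for $\Lambda=0$, and so $I=\s$ and $\Lambda_*=0$. Furthermore $\Su$, $T$ and $F$ vanish, $\DD$ is the Levi-Civita connection, and $K=\operatorname{SO}(k)$. For $k=1$, Theorems \ref{thm:int}(ii) and \ref{thm:ham} apply.

Let $k\ge2$. The dynamical leaves are the manifolds $L_r=\{|\mu|=r\}$, of dimension $3k-1$ for $r>0$. There is no nonzero horizontal gauge momentum, invariant or not. Indeed, if $\langle\zeta(e,z),\dot z\rangle$ is conserved and $\zeta\perp e$, then the terms bilinear in $\dot e$ and $\dot z$ show that $\zeta(\cdot,z)$ is a parallel vector field on $S^k$. The earlier reduction theorems that rest on such momenta therefore do not apply.

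Suppose that an invariant submanifold carries a $2$-form as in Theorem \ref{thm:form}. Then $|\mu|$ is locally constant on its fibers and along $\Hor$, so the submanifold is some $L_r$. If $r>0$, the fiber $S^{k-1}$ must be almost complex, and so $k=3$ or $k=7$.

Conversely, in these two cases $S^k$ has a global orthonormal frame, and so $\s$ has a vector cross product. The linear bivector $\kappa_\mu(\xi,\eta):=\langle\xi\times\eta,\mu\rangle$ is admissible, and $\im\kappa_\mu=\mu^\perp$ for $\mu\ne0$. By Lemma \ref{lem:adm}, it gives a linear gauge in which $\mathcal D_G$ is integrable, with reduced spaces $L_r$. Thus \emph{the knife edge in $\R^{k+1}$ has a gauge whose reduced spaces are all almost symplectic if and only if $k\in\{1,3,7\}$.} In particular, the six-spheres of Corollary \ref{cor:six} occur. Since $F=0$ while $\DD$ is curved for $k\ge2$, Theorem \ref{thm:ham} shows that some gauge is conformally Poisson only for $k=1$.

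\subsection{Systems with a prescribed group}

Every nontrivial connected Lie subgroup $K\subset\operatorname{GL}(k,\R)$, closed or not, occurs in Theorems \ref{thm:red} and \ref{thm:min}. Let $C_1,\dots,C_m$ be a basis of its Lie algebra, and let $B=\R^n$ with $n=2m$. The connection $\dd+\sum_jx^{2j-1}C_j\,\dd x^{2j}$ on $B\times\R^k$ has holonomy contained in $K$, and its curvature at the origin spans the Lie algebra of $K$. Its holonomy group is therefore $K$. Write the dual connection as $\partial_i+\Gamma_i(x)$.

Let $G=(\R^k)^{n+1}$ and $Q=B\times G$. For $e\in\R^k$ put $\xi_e(x):=(e,x^1e,\dots,x^ne)$. Let $\s_x$ be the space of all $\xi_e(x)$, and let $\mathcal D:=TB\oplus\s$. The vectors $\partial_i\xi_e-\xi_{\Gamma_ie}$ span a complement of $\s_x$ in $G$. Choose an inner product on $G$, depending smoothly on $x$, that makes this complement orthogonal to $\s_x$, and add the Euclidean metric of $B$. Then
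\[
[\partial_i,\xi_e]=\xi_{\Gamma_ie},\qquad [\xi_e,\xi_{e'}]=0 .
\]
Hence $I_0=I=\s$, $\Su=0$, and the group of both theorems is $K$. The reduced spaces for $\Lambda=0$ are the dynamical leaves, and they correspond to the $K$-orbits in $\R^k$.

For $K=\{\operatorname{diag}(e^t,e^{-t})\}$, Corollary \ref{cor:noether} gives a quadratic integral and no invariant horizontal gauge momentum. If $K$ is a dense one-parameter subgroup of a maximal torus of $\operatorname{SO}(4)$, the generic reduced space is not closed. It is then not a level set of any family of continuous integrals.

\begin{thebibliography}{99}

\bibitem{BGTZ} P.~Balseiro, M.~E. Garc\'ia, C.~Tori, and M.~Zuccalli. Momentum map reduction for nonholonomic systems. arXiv:2207.02251.

\bibitem{BaGN} P.~Balseiro and L.~Garc\'ia-Naranjo. Gauge transformations, twisted Poisson brackets and Hamiltonization of nonholonomic systems. \emph{Arch. Ration. Mech. Anal.}, \textbf{205}, 267 (2012).

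\bibitem{BaMT} P.~Balseiro and D.~Machado Tereza. Nonholonomic momentum map reduction and a Chaplygin-type foliation. arXiv:2409.05970.

\bibitem{BaSa} P.~Balseiro and N.~Sansonetto. First integrals and symmetries of nonholonomic systems. arXiv:2101.01216.

\bibitem{BaYa} P.~Balseiro and L.~P. Yapu. Conserved quantities and Hamiltonization of nonholonomic systems. arXiv:1904.00235.

\bibitem{Bar} M.~Barbero-Li\~n\'an. Characterization of accessibility for affine connection control systems at some points with nonzero velocity. arXiv:1109.4544.

\bibitem{BaSn} L.~Bates and J.~\'Sniatycki. Nonholonomic reduction. \emph{Rep. Math. Phys.}, \textbf{32}, 99 (1993).

\bibitem{BKMM} A.~M. Bloch, P.~S. Krishnaprasad, J.~E. Marsden, and R.~M. Murray. Nonholonomic mechanical systems with symmetry. \emph{Arch. Ration. Mech. Anal.}, \textbf{136}, 21 (1996).

\bibitem{BoSe} A.~Borel and J.-P. Serre. Groupes de Lie et puissances r\'eduites de Steenrod. \emph{Amer. J. Math.}, \textbf{75}, 409 (1953).

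\bibitem{CDS} R.~Cushman, H.~Duistermaat, and J.~\'Sniatycki. \emph{Geometry of Nonholonomically Constrained Systems}. World Scientific, 2010.

\bibitem{CuSn} R.~Cushman and J.~\'Sniatycki. Nonholonomic reduction for free and proper actions. \emph{Regul. Chaotic Dyn.}, \textbf{7}, 61 (2002).

\bibitem{FGS} F.~Fass\`o, A.~Giacobbe, and N.~Sansonetto. On the number of weakly Noetherian constants of motion of nonholonomic systems. \emph{J. Geom. Mech.}, \textbf{1}, 389 (2009).

\bibitem{GNMa} L.~C. Garc\'ia-Naranjo and J.~C. Marrero. The geometry of nonholonomic Chaplygin systems revisited. arXiv:1812.01422.

\bibitem{GNMo} L.~C. Garc\'ia-Naranjo and J.~Montaldi. Gauge momenta as Casimir functions of nonholonomic systems. \emph{Arch. Ration. Mech. Anal.}, \textbf{228}, 563 (2018). arXiv:1610.05618.

\bibitem{HoGN} S.~Hochgerner and L.~Garc\'ia-Naranjo. $G$-Chaplygin systems with internal symmetries, truncation, and an (almost) symplectic view of Chaplygin's ball. \emph{J. Geom. Mech.}, \textbf{1}, 35 (2009).

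\bibitem{Ho} S.~A. Hojman. The construction of a Poisson structure out of a symmetry and a conservation law of a dynamical system. \emph{J. Phys. A}, \textbf{29}, 667 (1996).

\bibitem{JR} M.~Jotz and T.~S. Ratiu. Dirac structures, nonholonomic systems and reduction. \emph{Rep. Math. Phys.}, \textbf{69}, 5 (2012). arXiv:0806.1261.

\bibitem{dLMM} M.~de Le\'on, J.~C. Marrero, and D.~Mart\'in de Diego. Linear almost Poisson structures and Hamilton--Jacobi equation. Applications to nonholonomic mechanics. arXiv:0801.4358.

\bibitem{LeMu} A.~D. Lewis and R.~M. Murray. Configuration controllability of simple mechanical control systems. \emph{SIAM J. Control Optim.}, \textbf{35}, 766 (1997).

\bibitem{Ma} K.~C.~H. Mackenzie. \emph{General Theory of Lie Groupoids and Lie Algebroids}. Cambridge University Press, 2005.

\bibitem{OlRe} C.~Olmos and S.~Reggiani. The skew-torsion holonomy theorem and naturally reductive spaces. \emph{J. Reine Angew. Math.}, \textbf{664}, 29 (2012).

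\bibitem{OrRa} J.-P. Ortega and T.~S. Ratiu. \emph{Momentum Maps and Hamiltonian Reduction}. Birkh\"auser, 2004.

\bibitem{St} P.~Stefan. Accessible sets, orbits, and foliations with singularities. \emph{Proc. London Math. Soc. (3)}, \textbf{29}, 699 (1974).

\bibitem{Su} H.~J. Sussmann. Orbits of families of vector fields and integrability of distributions. \emph{Trans. Amer. Math. Soc.}, \textbf{180}, 171 (1973).

\bibitem{ZBM} D.~V. Zenkov, A.~M. Bloch, and J.~E. Marsden. The energy-momentum method for the stability of non-holonomic systems. \emph{Dynam. Stability Systems}, \textbf{13}, 123 (1998).

\end{thebibliography}
\end{document}
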